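\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}\,N}
\newcommand{\Csym}{C^{\mathrm{sym}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title[Dilations and covariant Hamiltonians]
{Fibre dilations and the diffeomorphism invariance
of covariant Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\to N$ and $C\to N$ be the bundles of pseudo-Riemannian metrics
of a fixed signature and of linear connections on a connected oriented
manifold. Mu\~noz Masqu\'e and Rosado Mar\'{\i}a gave conditions on an
Ehresmann connection on $M\times_NC$ under which every
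diffeomorphism-invariant first-order Lagrangian density has an invariant
covariant Hamiltonian. A short proof of their theorem is presented: the
connection defines dilations of the jet bundle, and these carry orbits
of diffeomorphisms into orbits. The proof applies to a wider class of
connections, which is never empty, whereas the original class is shown
to be empty when $\dim N\geq 3$ and torsion is allowed. The second-order
theorem on $J^2M$ follows from the same identity.
\end{abstract}

\maketitle

\section{Introduction}

The energy $\dot q^i\partial L/\partial\dot q^i-L$ of a mechanical
system is obtained by differentiating $L(q,t\dot q)$ at $t=1$ and
subtracting $L$. To form it one must be able to rescale velocities, and
hence know which velocity is zero. In field theory this information is
supplied by an Ehresmann connection.

Let $p\colon E\to N$ be a fibred manifold over a connected oriented
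$n$-manifold, with fibred coordinates $(x^i,y^\alpha)$, and set
$v_n=dx^1\wedge\cdots\wedge dx^n$. An Ehresmann connection is a
projection of $TE$ onto the vertical bundle, locally
$\gamma=(dy^\alpha+\gamma_i^\alpha dx^i)\otimes\partial/\partial y^\alpha$.
The covariant Hamiltonian (see \cite{MSh}) of a density $\Lambda=Lv_n$
on $J^1E$ is
\begin{equation}\label{ham}
\Lambda^\gamma=(D^\gamma L-L)\,v_n,
\qquad
D^\gamma=(\gamma_i^\alpha+y_i^\alpha)\frac{\partial}{\partial y_i^\alpha}.
\end{equation}
A symmetry of $\Lambda$ need not preserve $\gamma$, so it need not
preserve $\Lambda^\gamma$. This difficulty was studied for gauge theories
in \cite{FGM}, and for bundles of connections and of linear frames in
\cite{MR08}. For the bundle $M$ of metrics of a fixed signature and the
bundle $C$ of linear connections on $N$, Mu\~noz Masqu\'e and Rosado
Mar\'{\i}a \cite{MR} considered two problems:

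\begin{description}
\item[(P)] Find connections $\gamma$ on $M\times_NC$ for which
$\Lambda^\gamma$ inherits diffeomorphism invariance from $\Lambda$,
for every first-order density $\Lambda$.
\item[(P2)] Do the same for second-order densities and second-order
connections on $M$.
\end{description}

Their main result \cite[Theorem 3.6]{MR} is that two conditions, $(C_M)$
and $(C_C)$, recalled in \S\ref{class}, suffice for \textbf{(P)}. Their
proof, the only one we know of, writes out four families of vector fields
spanning the infinitesimal action on the jet bundle, computes their
brackets with $D^\gamma$, and checks the index symmetries of the
coefficients by differentiating the equations imposed on $\gamma$.

The proof below computes no bracket and no derivative of $\gamma$. The
flow of $D^\gamma$ consists of dilations of the fibres of $J^1E\to E$.
Under the two conditions, a dilation simply multiplies the curvature
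and the covariant derivatives of the metric and of the torsion by a
constant, and this operation commutes with diffeomorphisms. Since these
tensors determine a point of the fibre up to a diffeomorphism
(Lemma~\ref{key}), the theorem follows (Theorem~\ref{main}). The same
identity settles \textbf{(P2)} (Theorem~\ref{second}).

We work under a hypothesis weaker than that of \cite{MR}, for the
following reason. If $n\geq3$ and torsion is allowed, the first Bianchi
identity prevents $(C_C)$ from having any solution, contrary to the
existence statement in \cite[Theorem 3.7]{MR}. The weaker hypothesis can
always be fulfilled (Proposition~\ref{exist}).

The field $D^\gamma$, and the r\^ole of totally symmetric tensors, come
from \cite{MR}. Lemma~\ref{key} is classical in substance: it is the
analogue of Utiyama's argument \cite{U}, and a first step in the
reduction theorems of Veblen, Schouten and \L{}ubczonok; see
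\cite[\S28]{KMS} and \cite[\S1]{JM}. It is proved here in full, and no
reduction theorem is used. Modifying the curvature so as to remove the
torsion terms from the Bianchi identity is an idea also found in
\cite{JM}. What is added here is the combination of that lemma with
dilations.

\section{The action of diffeomorphisms on jets}

\subsection{Preliminaries}

From now on $E$ is either $M\times_NC$ or $M\times_N\Csym$, where
$\Csym\subset C$ is the bundle of symmetric connections. Coordinates on
$N$ induce coordinates $(x^i,y_{jk},A^h_{jk})$ on $E$, with
$y_{jk}=g(\partial_j,\partial_k)$ and
$\nabla_{\partial_j}\partial_k=A^h_{jk}\partial_h$, and further
coordinates $y_{jk,l}$, $A^h_{jk,l}$ on $J^1E$. Repeated indices are
summed.

The projection $\pi\colon J^1E\to E$ is an affine bundle. The difference
of two points in one of its fibres is a pair of tensors
$(b,a)=(b_{jk,l},a^h_{jk,l})$, where $b$ is symmetric in $j,k$, and so is
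$a$ in the case of $\Csym$.

A diffeomorphism $f\in\Diff$ pushes forward metrics, connections, tensors
and their jets; all these actions are denoted by a dot. The generator on
$J^1E$ of the flow of $X\in\mathfrak X(N)$ is denoted by $X^{(1)}$. Its
value at a jet over $x$ depends only on the germ of $X$ at $x$. We set
\[
\cD_z=\{X^{(1)}_z:X\in\mathfrak X(N)\}\subset T_z(J^1E).
\]
A section of $\cD$ is a smooth vector field with values in these vector
spaces; nothing is assumed about their dimension.

\subsection{Invariant densities}

Let $\cG_0$ be the group generated by the flows of compactly supported
vector fields on $N$, and fix a group $\cG$ with
$\cG_0\subseteq\cG\subseteq\Diff$. A density is $\cG_0$-invariant exactly
when it is $\mathfrak X(N)$-invariant, i.e., when its Lie derivative
along every $X^{(1)}$ is zero. Hence $\cG$-invariance covers both the
infinitesimal and the finite notions.

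Write $\Lambda=\cL\mathbf v$, where
$\mathbf v=|\det(y_{jk})|^{1/2}v_n$ in positively oriented coordinates.
Let $\varepsilon(f)=\pm1$ according as $f$ preserves or reverses the
orientation. Then $\Lambda$ is $\cG$-invariant if and only if
\begin{equation}\label{inv}
\cL(f\cdot z)=\varepsilon(f)\cL(z),\qquad f\in\cG,\ z\in J^1E.
\end{equation}
Note that $\varepsilon=1$ on $\cG_0$.

\subsection{Three natural tensors}

Let $T^h_{jk}=A^h_{jk}-A^h_{kj}$ be the torsion and
$R(\partial_l,\partial_j)\partial_k=R^h_{ljk}\partial_h$ the curvature.
The values at $x$ of $\nabla g$, $\nabla T$ and $R$ depend only on
$j^1_x(g,\Gamma)$:
\begin{equation}\label{tensors}
\begin{aligned}
\nabla_lg_{jk}&=y_{jk,l}-A^m_{lj}y_{mk}-A^m_{lk}y_{jm},\\
\nabla_lT^h_{jk}&=A^h_{jk,l}-A^h_{kj,l}
 +A^h_{lm}T^m_{jk}-A^m_{lj}T^h_{mk}-A^m_{lk}T^h_{jm},\\
R^h_{ljk}&=A^h_{jk,l}-A^h_{lk,j}+A^h_{lm}A^m_{jk}-A^h_{jm}A^m_{lk}.
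\end{aligned}
\end{equation}
Set $P^h_{ljk}=R^h_{ljk}+R^h_{lkj}$, and consider the map
\[
K=(\nabla g,\nabla T,P)
\]
from $J^1E$ to a direct sum of tensor bundles on $N$. It is natural,
$K(f\cdot z)=f\cdot K(z)$, and by \eqref{tensors} it is affine on each
fibre of $\pi$, with linear part
\begin{equation}\label{linear}
\vec K(b,a)=\bigl(b_{jk,l},\;\;a^h_{jk,l}-a^h_{kj,l},\;\;
a^h_{jk,l}+a^h_{kj,l}-a^h_{lk,j}-a^h_{lj,k}\bigr).
\end{equation}
When $a$ is symmetric in $j,k$, the last entry equals
\begin{equation}\label{cyclic}
3a^h_{jk,l}-\bigl(a^h_{jk,l}+a^h_{kl,j}+a^h_{lj,k}\bigr).
\end{equation}

\begin{lemma}\label{key}
Let $e\in E$. Every vector $(b,a)\in\ker\vec K$, viewed as a constant
vector field on $\pi^{-1}(e)$, is the restriction of $X^{(1)}$ for some
compactly supported $X\in\mathfrak X(N)$. Consequently, if
$\pi(z')=\pi(z)$ and $K(z')=K(z)$, then $z'=\phi\cdot z$ for some
$\phi\in\cG_0$.
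\end{lemma}

\begin{proof}
By \eqref{linear}, $b=0$ and $a$ is symmetric in $j,k$. By
\eqref{cyclic}, $a$ is then one third of its cyclic sum, so it is
symmetric in $j,k,l$. Take coordinates centred at $p(e)$ and a compactly
supported field $X=u^h\partial_h$ with
$u^h=-\frac16a^h_{jk,l}x^jx^kx^l$ near the origin. For any section
$(g,\Gamma)$, the usual formulas for the Lie derivative give
\begin{align*}
(L_Xg)_{jk}&=u^m\partial_mg_{jk}+g_{mk}\partial_ju^m+g_{jm}\partial_ku^m
 =O(|x|^2),\\
(L_X\Gamma)^h_{jk}&=\partial_j\partial_ku^h+u^m\partial_m\Gamma^h_{jk}
 -\Gamma^m_{jk}\partial_mu^h+\Gamma^h_{mk}\partial_ju^m
 +\Gamma^h_{jm}\partial_ku^m\\
&=-a^h_{jk,l}x^l+O(|x|^2).
\end{align*}
The flow of $X$ fixes the origin and moves $(g,\Gamma)$ with initial
velocity $-(L_Xg,L_X\Gamma)$. Hence $X^{(1)}=(0,a)$ all along
$\pi^{-1}(e)$. For the last assertion, take $(b,a)=z'-z$ and let $\phi$
be the flow of $X$ at time $1$.
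\end{proof}

\section{The first-order problem}

\subsection{Covariant Hamiltonians and dilations}

An Ehresmann connection $\gamma$ is the same thing as a section $\sigma$
of $\pi$, where $\sigma(e)$ is the jet of any section of $E$ through $e$
tangent to $\ker\gamma_e$. Locally,
$y_i^\alpha\circ\sigma=-\gamma_i^\alpha$. The dilations centred at
$\sigma$ are
\[
\Delta_t(z)=\sigma(e)+t\bigl(z-\sigma(e)\bigr),\qquad e=\pi(z),\ t>0.
\]
The flow of $D^\gamma$ is $s\mapsto\Delta_{\exp s}$. As
$\det(y_{jk})$ is constant on the fibres of $\pi$, formula \eqref{ham}
becomes $\Lambda^\gamma=\cL^\gamma\mathbf v$, with
\begin{equation}\label{euler}
\cL^\gamma=\frac{d}{dt}\Big|_{t=1}(\cL\circ\Delta_t)-\cL.
\end{equation}

\subsection{The class of connections}\label{class}

We call $\gamma$ \emph{adapted} if $K\circ\sigma=0$. Let us check that
the connections of \cite{MR} are adapted.

Let $q$ send each linear frame to the metric for which it is orthonormal.
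Regard the $C$-component of $\gamma$ as a tensor-valued $1$-form
$\gamma_C$, with components $\omega^h_{jk}=dA^h_{jk}+\gamma^h_{jkl}dx^l$,
and let $\tilde\gamma_C$ be the $2$-form with components
$\omega^h_{jk}\wedge dx^j$. The pull-back to $C$ of any tensor bundle has
a tautological covariant derivative $\widehat\nabla$, which along a
section $\Gamma$ of $C$ induces the covariant derivative of $\Gamma$. Let
$\widehat R$ be its curvature on the pull-back of $TN$, and let $\tau$
assign to each $\Gamma_x\in C$ its torsion. The two conditions, which
make equal sense on $\Csym$, are as follows.

\begin{description}
\item[$(C_M)$] For $U\in T_xN$, the $M$-component of the
$\gamma$-horizontal lift of $U$ at $(g_x,\Gamma_x)$ is the image under
$q_*$ of the $\Gamma_x$-horizontal lift of $U$ at a $g_x$-orthonormal
frame.
\item[$(C_C)$] The form $\gamma_C$ is defined on $C$, and
$\tilde\gamma_C=\widehat R$,
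$\mathrm{alt}\circ\gamma_C=\widehat\nabla\tau$, where $\mathrm{alt}$
alternates the indices $j,k$.
\end{description}

\begin{lemma}\label{translate}
Condition $(C_M)$ implies that $\nabla g$ vanishes on $\sigma(E)$, and
$(C_C)$ implies that $R$ and $\nabla T$ do. A connection satisfying both
is therefore adapted.
\end{lemma}

\begin{proof}
Write $\sigma(e)=j^1_x(g,\Gamma)$. Let $c(s)$ be a curve in $N$ with
initial velocity $U\in T_xN$, and let $u(s)$ be a $\Gamma$-parallel frame
along it, with $u(0)$ orthonormal for $g_x$. By $(C_M)$, the curves
$g_{c(s)}$ and $q(u(s))$ have the same initial velocity. Thus the
components of $g$ in the frame $u(s)$ are stationary at $s=0$, that is,
$\nabla_Ug=0$.

Next, pull back the two equations in $(C_C)$ by the section $\Gamma$. The
left-hand sides vanish at $x$, because $\Gamma$ is horizontal there. The
right-hand sides become $R$ and $\nabla T$.
\end{proof}

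\begin{remark}\label{local}
The coordinate forms of the two conditions given in
\cite[Propositions 3.4 and 3.5]{MR} are precisely the equations
$\nabla g=0$, $\nabla T=0$, $R=0$, with $y_{jk,l}=-\gamma_{jkl}$ and
$A^h_{jk,l}=-\gamma^h_{jkl}$ substituted in \eqref{tensors}.
\end{remark}

\subsection{Proof of invariance}

The next result contains \cite[Theorem 3.6]{MR}, which consists of
item (ii) and the invariance assertion in (i) for $\cG=\cG_0$, under
the hypotheses $(C_M)$ and $(C_C)$.

\begin{theorem}\label{main}
Let $\gamma$ be an adapted connection on $E$; for instance, one
satisfying $(C_M)$ and $(C_C)$.
\begin{enumerate}
\item[(i)] If a density $\Lambda$ on $J^1E$ is $\cG$-invariant, then so
is $\Lambda^\gamma$. Moreover, $\Lambda^\gamma$ is the same for all
adapted $\gamma$.
\item[(ii)] If $Y$ is a section of $\cD$, then so is $[D^\gamma,Y]$.
\end{enumerate}
\end{theorem}

\begin{proof}
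Since $K$ is affine on fibres and vanishes on $\sigma(E)$, we have
$K\circ\Delta_t=tK$. Hence, for $f\in\Diff$ and $z\in J^1E$, the two jets
\begin{equation}\label{two}
\Delta_t(f\cdot z)\qquad\text{and}\qquad f\cdot\Delta_t(z)
\end{equation}
lie over the same point $f\cdot\pi(z)$, and $K$ takes the same value
$t\,f\cdot K(z)$ at both. By Lemma~\ref{key},
\begin{equation}\label{commute}
\Delta_t(f\cdot z)=\phi\cdot f\cdot\Delta_t(z)
\quad\text{for some }\phi\in\cG_0\text{ depending on }t,f,z.
\end{equation}

(i) If $\cL$ satisfies \eqref{inv}, then by \eqref{commute} so does
$\cL\circ\Delta_t$ for every $t$, and by \eqref{euler} so does
$\cL^\gamma$. The point $\pi(\Delta_tz)=\pi(z)$ and the value
$K(\Delta_tz)=tK(z)$ do not depend on the adapted connection. By
Lemma~\ref{key}, neither does $\cL(\Delta_tz)$, and hence neither does
$\cL^\gamma$.

(ii) Let $f$ in \eqref{two} run through the flow of a compactly supported
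field $X$. We obtain two curves starting at $\Delta_tz$, with the same
images under $\pi$ and under $K$. The difference of their initial
velocities,
\[
(\Delta_t)_*X^{(1)}_z-X^{(1)}_{\Delta_tz},
\]
is thus $\pi$-vertical and lies in $\ker\vec K$. By Lemma~\ref{key} it
belongs to $\cD_{\Delta_tz}$. So the flow of $D^\gamma$ preserves $\cD$,
and
$[D^\gamma,Y]_z=\frac{d}{ds}\big|_{s=0}
\bigl((\Delta_{\exp(-s)})_*Y\bigr)_z$
is the velocity of a curve in the vector space $\cD_z$.
\end{proof}

\subsection{Existence}

The following statement is not needed for Theorem~\ref{main}. It explains
why $P$ was used instead of $R$.

\begin{proposition}\label{exist}
\leavevmode
\begin{enumerate}
\item[(i)] Adapted connections exist in every dimension, and can be
chosen with $\gamma_C$ independent of the metric. The adapted connections
form an affine space over the sections of $p^*(S^3T^*N\otimes TN)$.
\item[(ii)] If $E=M\times_N\Csym$, or if $n\leq2$, then $R$ vanishes on
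$\sigma(E)$ for every adapted connection.
\item[(iii)] If $E=M\times_NC$ and $n\geq3$, no connection satisfies
$(C_C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Start from any section $\sigma_0$ of $\pi$ whose $C$-component is
independent of the metric. Add to it the tensors
$b_{jk,l}=-\nabla_lg_{jk}$ and $a^h_{jk,l}=-\frac12\nabla_lT^h_{jk}$,
evaluated on $\sigma_0$. By \eqref{linear}, $\nabla g$ and $\nabla T$
vanish on the resulting section $\sigma_1$. Now add $(0,a)$, with
$a^h_{jk,l}=-\frac13P^h_{ljk}\circ\sigma_1$. This tensor is symmetric in
$j,k$, and its cyclic sum is zero because $R^h_{ljk}=-R^h_{jlk}$. By
\eqref{linear} and \eqref{cyclic}, $K$ vanishes on the new section.
Neither correction of the $C$-component involves the metric. Finally,
$\ker\vec K$ consists of the pairs $(0,a)$ with $a$ totally symmetric.

(ii) The equation $P=0$ says that $R$ is totally skew in its three
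arguments, which forces $R=0$ if $n\leq2$. In general, the first Bianchi
identity \cite[III, Theorem 5.3]{KN} reads
\begin{equation}\label{bianchi}
\mathfrak S\,R(U,V)W=\mathfrak S\,\{T(T(U,V),W)+(\nabla_UT)(V,W)\},
\end{equation}
where $\mathfrak S$ is the cyclic sum. For a symmetric connection with
$P=0$ it gives $3R=0$.

(iii) By Lemma~\ref{translate} and \eqref{bianchi}, condition $(C_C)$
would force $\mathfrak S\,T(T(U,V),W)=0$ for the torsion of every
$\Gamma_x\in C$. But this torsion is an arbitrary skew bilinear map. Take
$T(\partial_1,\partial_2)=\partial_1$,
$T(\partial_1,\partial_3)=\partial_2$, and $T(\partial_j,\partial_k)=0$
for all other $j<k$. The cyclic sum on
$(\partial_1,\partial_2,\partial_3)$ is then $\partial_2\neq0$.
\end{proof}

By Remark~\ref{local}, in the cases covered by (ii) the connections of
\cite{MR} are exactly the adapted ones with $\gamma_C$ independent of the
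metric. In the remaining case, the proof of \cite[Theorem 3.7]{MR} shows
that two solutions would differ by a symmetric tensor, but it does not
produce a solution.

\section{The second-order problem}

In this section $E=M\times_N\Csym$, and $\Gamma^g$ is the Levi-Civita
connection of $g$. The map $\zeta\colon J^1M\to E$,
$\zeta(j^1_xg)=(g_x,\Gamma^g_x)$, is an equivariant diffeomorphism, whose
inverse is given by $y_{jk,l}=A^m_{lj}y_{mk}+A^m_{lk}y_{jm}$. It
transports a connection $\gamma$ on $E$ to a connection on $J^1M\to N$,
\[
\gamma^2=(dy^\alpha+\gamma^\alpha_idx^i)\otimes
\frac{\partial}{\partial y^\alpha}
+(dy^\alpha_i+\gamma^\alpha_{ij}dx^j)\otimes
\frac{\partial}{\partial y^\alpha_i},
\]
where $y^\alpha$ now stands for the $y_{jk}$, $j\leq k$. The covariant
Hamiltonian of a density $\Lambda=Lv_n$ on $J^2M$ is defined
\cite[\S4.3]{MR} as $\Lambda^{\gamma^2}=L^{\gamma^2}v_n$, with
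\begin{equation}\label{ham2}
L^{\gamma^2}=(\gamma^\alpha_i+y^\alpha_i)
\Bigl(\frac{\partial L}{\partial y^\alpha_i}-D_jL^{ij}_\alpha\Bigr)
+(\gamma^\alpha_{ij}+y^\alpha_{ij})L^{ij}_\alpha-L.
\end{equation}
Here $L^{ij}_\alpha=(2-\delta_{ij})^{-1}\partial L/\partial y^\alpha_{ij}$
and $D_j$ is the total derivative, so \eqref{ham2} is a priori of third
order. The following result contains \cite[Theorem 4.5]{MR}.

\begin{theorem}\label{second}
Let $\gamma$ be an adapted connection on $M\times_N\Csym$. If a density
$\Lambda$ on $J^2M$ is $\cG$-invariant, then $\Lambda^{\gamma^2}$ is
defined on $J^2M$ and is $\cG$-invariant.
\end{theorem}

\begin{proof}
Restricting the prolongation $\zeta^{(1)}$ to $J^2M\subset J^1(J^1M)$
gives the map
\[
\iota\colon J^2M\to J^1E,\qquad\iota(j^2_xg)=j^1_x(g,\Gamma^g).
\]
It is injective and equivariant, covers $\zeta$, and is affine on the
fibres of $J^2M\to J^1M$.

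We claim that $\sigma(E)\subset\iota(J^2M)$. Given $e=(g_x,\Gamma_x)$,
choose coordinates in which the Christoffel symbols of $\Gamma_x$ vanish,
as is possible for a symmetric connection. Let $g_0$ be the metric with
constant coefficients that equals $g_x$ at $x$. Then $\iota(j^2_xg_0)$
and $\sigma(e)$ both lie over $e$, and $K$ vanishes at both. By
Lemma~\ref{key}, $\sigma(e)=\iota(\phi\cdot j^2_xg_0)$ for some
$\phi\in\cG_0$, as claimed.

Hence the section $\sigma'=(\zeta^{(1)})^{-1}\circ\sigma\circ\zeta$
associated with $\gamma^2$ takes values in $J^2M$. In coordinates, this
means $\gamma^\alpha_i=-y^\alpha_i$ and
$\gamma^\alpha_{ij}=\gamma^\alpha_{ji}$. So \eqref{ham2} reduces to
\begin{equation}\label{euler2}
L^{\gamma^2}=\sum_{i\leq j}(\gamma^\alpha_{ij}+y^\alpha_{ij})
\frac{\partial L}{\partial y^\alpha_{ij}}-L
=\frac{d}{dt}\Big|_{t=1}(L\circ\Delta'_t)-L,
\end{equation}
where $\Delta'_t$ is the dilation of $J^2M\to J^1M$ centred at $\sigma'$.
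In particular, $L^{\gamma^2}$ is defined on $J^2M$. As $\iota$ is affine
on fibres and $\iota\circ\sigma'=\sigma\circ\zeta$, we have
$\iota\circ\Delta'_t=\Delta_t\circ\iota$. Since $\iota$ is injective and
equivariant, \eqref{commute} therefore holds for $\Delta'_t$ on $J^2M$.
Writing $\Lambda=\cL\mathbf v$, it follows that each $\cL\circ\Delta'_t$
satisfies \eqref{inv} on $J^2M$, and \eqref{euler2} gives the invariance
of $\Lambda^{\gamma^2}$.
\end{proof}

\section{The Palatini and Einstein--Hilbert cases}

The Palatini Lagrangian is
$\cL_{\mathrm{Pal}}=y^{jk}R^l_{ljk}=\frac12y^{jk}P^l_{ljk}$, where
$(y^{jk})$ is the inverse of $(y_{jk})$. It is linear in $K$, with
coefficients defined on $E$. Thus
$\cL_{\mathrm{Pal}}\circ\Delta_t=t\cL_{\mathrm{Pal}}$ for every adapted
$\gamma$, with or without torsion. The Einstein--Hilbert Lagrangian
$\cL_{\mathrm{EH}}=\cL_{\mathrm{Pal}}\circ\iota$ likewise satisfies
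$\cL_{\mathrm{EH}}\circ\Delta'_t=t\cL_{\mathrm{EH}}$. If $\cL$ is either
of them and $F\in C^\infty(\mathbb R)$, then by \eqref{euler} and
\eqref{euler2} the covariant Hamiltonian of $F(\cL)\mathbf v$ is
\[
\bigl(F'(\cL)\cL-F(\cL)\bigr)\mathbf v.
\]
In particular, the Palatini and Einstein--Hilbert densities have zero
covariant Hamiltonian. This recovers the values computed in
\cite[\S5]{MR}.

\end{document}
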